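\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\del}{\partial}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Response solutions for reversible forced rotators:\\ a short proof by Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
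\maketitle

\begin{abstract}
Corsi and Gentile proved that any number of rotators, driven by a small, analytic, time-reversible force with a Bryuno frequency vector, admit a quasi-periodic motion with the frequencies of the force. Their theorem needs no non-degeneracy condition. We give a short and self-contained proof of it, in which tree expansions and resummations are replaced by a Newton scheme in configuration space. Each step is carried out only near the almost minimising points of the averaged Lagrangian. There one explicit identity reduces the linearised equation to a contraction.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A resonant torus of an integrable Hamiltonian system is a union of invariant tori of smaller dimension, and their codimension $r$ is the number of independent resonances. A perturbation usually destroys almost all of them. If the averaged perturbation has a suitable non-degenerate critical point, one of them is known to survive \cite{T}. It is much harder to decide whether one survives an \emph{arbitrary} small perturbation.

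For convex systems the answer is positive when the tori are periodic orbits, by Bernstein and Katok \cite{BK}, and when $r=1$, by Cheng \cite{C}. Some non-convex systems with $r=1$ are treated in \cite{PK,CFG}. Trujillo \cite{Tr} deals with any $r$ by a KAM scheme with counterterms, for Diophantine frequencies and a class of non-convex unperturbed Hamiltonians with invertible Hessian.

This paper is about the Hamiltonian
\begin{equation}\label{eq:H}
H(\al,\be,A,B)=\om\cdot A+\tfrac12 B^2+\e f(\al,\be),\qquad
(\al,A)\in\TTT^d\times\RRR^d,\quad(\be,B)\in\TTT^r\times\RRR^r,
\end{equation}
where $\TTT=\RRR/2\pi\ZZZ$. Its unperturbed part is linear in $A$, so it lies outside those classes. Under the Bryuno condition on $\om$, Corsi and Gentile obtained a surviving torus first for $r=1$ \cite{CG1,CG2}, and then for every $r$ when $f$ is even in $\al$ \cite{CG}. The proof in \cite{CG} expands the solution in trees, resums the self-energy clusters, and compares the result with an auxiliary series built with cut-off functions. It takes several of its estimates and identities from \cite{CG1,CG2,CFG}.

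We prove the theorem of \cite{CG} again, under the same hypotheses. The argument uses no diagrams, no counting of small divisors, no cut-off functions in the parameters and no canonical transformations. It relies only on the contraction principle, Taylor's formula, Cauchy's estimates and Montel's theorem.

\subsection{Statement of the results}

Let $r\ge1$ and let $f:\TTT^{d}\times\TTT^{r}\to\RRR$ be real analytic. Along $\al=\om t$, the equations of motion of \eqref{eq:H} give
\begin{equation}\label{eq:main}
\ddot\be=-\e\,\del_\be f(\om t,\be).
\end{equation}
For an integer vector $\nu$ we write $|\nu|=\sum_i|\nu_i|$, and we put $\al_m(\om):=\min_{0<|\nu|\le2^m}|\om\cdot\nu|$.

\begin{hyp}[Bryuno condition]\label{hyp:1}
The components of $\om\in\RRR^d$, $d>1$, are rationally independent, and $\sum_{m\ge0}2^{-m}\log(1/\al_m(\om))<\infty$.
\end{hyp}

\begin{hyp}[Reversibility]\label{hyp:2}
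One has $f(-\al,\be)=f(\al,\be)$ for all $\al$ and $\be$.
\end{hyp}

\begin{theo}[Corsi and Gentile \cite{CG}]\label{thm:1}
Under Hypotheses \ref{hyp:1} and \ref{hyp:2}, if $|\e|$ is small enough, equation \eqref{eq:main} has a solution $\be(t)=\be_0+b(\om t)$, with $\be_0\in\TTT^r$ and $b:\TTT^d\to\RRR^r$ real analytic.
\end{theo}

For $r=1$ our proof does not need Hypothesis \ref{hyp:2}, so it also gives the existence theorem of \cite{CG1}; see Remark \ref{rmk:rev}.

\subsection{Informal presentation of the proof}

Set $D:=\om\cdot\del_\al$ and $F:=-\e f$, and let $F',F'',\dots$ be the derivatives of $F$ with respect to $\be$. We have to find $u=\be_0+b(\al)$ such that
\[
E(u):=-D^2u+F'(\al,u)=0 .
\]
We keep the phase $\be_0$ as a parameter and call $U(\be_0)$ the average of the Lagrangian along $u$. We then solve $E(u)=\del_{\be_0}U$ by Newton's method, and evaluate at a minimum point of $U$.

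Newton's method requires an approximate inverse of $L=-D^2+F''(\al,u)$. Differentiation with respect to $\be_0$ shows that $M=\del_{\be_0}u$ satisfies $LM\approx\La$, where the Hessian $\La=\del_{\be_0}^2U$ does not depend on $\al$. As a consequence $M^\top LM$, as an operator, is approximately $-D^2+\La$ plus terms that have a factor $D$ or $\La$ \emph{on each side} of a small function (Lemma \ref{lem:id}). If $\La$ is almost non-negative, these factors absorb the small divisors of $(-D^2+\La)^{-1}$, and the contraction principle applies (Lemma \ref{lem:lin}).

The matrix $\La$ is almost non-negative wherever $U$ is close to its minimum. The minimum points may jump from one step to the next. However, $U$ changes so little that the sets of \emph{almost} minimising points are nested (Lemma \ref{lem:step}). It is therefore enough to perform each step near the current set, and the other phases can be discarded for good.

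Several ideas come from earlier work. The choice of $\be_0$ as an extremum of the averaged Lagrangian, the role of its Hessian, and the use of parity to remove a first-order term are those of \cite{CG}. A potential for the counterterm plays a similar role in \cite{Tr}. Multiplying by a derivative of the approximate solution is Jacobi's transformation of the second variation. It is the basis of the Lagrangian KAM proofs of Salamon and Zehnder \cite{SZ} and of Levi and Moser \cite{LM}, where the derivative is taken in $\al$ and there is no matrix $\La$. The treatment of the Bryuno condition by truncation follows R\"ussmann \cite{R}. What we add is the form of the identity for $\La\neq0$, with the resulting contraction, and the localisation on nested sublevel sets.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scales and approximate solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

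The case $\e=0$ is trivial, so let $\e\ne0$ and define
\[
\ga_0:=|\e|^{1/15},\qquad \ga_{n+1}:=\ga_n^{3/2}.
\]
We always take $\ga_0$ small; in particular $\ga_0\le1/8$, so that $\sum_n\ga_n\le2\ga_0$. The letter $C$ stands for constants that depend neither on $n$ nor on $\e$.

\subsection{Norms}

We use the Euclidean norm on $\CCC^r$, and the induced norms on matrices and multilinear maps. The product $a\cdot a'$ is bilinear, and $\top$ is transposition without conjugation. For $g=\sum_\nu g_\nu{\rm e}^{{\rm i}\nu\cdot\al}$ let $[g]_0:=g_0$ be the average, and let
\[
\|g\|_\s:=\sum_{\nu\in\ZZZ^d}|g_\nu|\,{\rm e}^{\s|\nu|},\qquad
\|g\|_{\s,2}:=\|g\|_\s+\|Dg\|_\s+\|D^2g\|_\s .
\]
The norm $\|\cdot\|_\s$ is submultiplicative. If $g$ is holomorphic in a parameter, Cauchy's integral formula gives the usual estimates for its derivatives in both norms.

Fix $\xi>0$ such that the Fourier coefficients of $f$ satisfy $|f_{\nu,k}|\le C{\rm e}^{-2\xi(|\nu|+|k|)}$. Let $0\le\s\le\xi$, and let $u=\be_0+b$ with $|{\rm Im}\,\be_0|+\|b\|_\s\le\xi$. Then $\|{\rm e}^{{\rm i}k\cdot u}\|_\s\le{\rm e}^{\xi|k|}$, and hence
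\begin{equation}\label{eq:comp}
\|F^{(j)}(\cdot,u)\|_\s\le C|\e|,\qquad 0\le j\le3 .
\end{equation}

\subsection{Bryuno bounds}

Let $S_n$ be the projection onto the Fourier modes with $|\om\cdot\nu|<\ga_n$, the mode $\nu=0$ included. For every $\s$ one has
\begin{equation}\label{eq:S}
\|DS_ng\|_\s\le\|S_ng\|_\s,\qquad \|D^{-1}(1-S_n)g\|_\s\le\ga_n^{-1}\|g\|_\s .
\end{equation}
Hypothesis \ref{hyp:1} enters only through the next lemma.

\begin{lemma}\label{lem:bryuno}
For $\ga_0$ small enough there are numbers $\xi=\s_0>\s_1>\dots>\xi/2$ such that
\[
\|S_ng\|_{\s_{n+1}}\le\ga_n^{10}\|g\|_{\s_n}\qquad\text{whenever }[g]_0=0 .
\]
\end{lemma}

\begin{proof}
Since $d>1$, one has $\al_m(\om)\to0$. Let $m_n$ be the least $m$ with $\al_m(\om)<\ga_n$. If $\nu\ne0$ and $|\om\cdot\nu|<\ga_n$, then $|\nu|>2^{m_n-1}$. So the inequality holds with
\[
\s_{n+1}:=\s_n-20\cdot2^{-m_n}\log(1/\ga_n).
\]
For a given $m$, the numbers $\log(1/\ga_n)$ with $m_n=m$ belong to a geometric progression of ratio $3/2$, and they are smaller than $\log(1/\al_m(\om))$. Their sum is thus at most $3\log(1/\al_m(\om))$, and
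\[
\sum_{n\ge0}(\s_n-\s_{n+1})\le60\sum_{m\ge m_0}2^{-m}\log\frac1{\al_m(\om)} .
\]
As $\ga_0\to0$ one has $m_0\to\infty$, so the right-hand side tends to zero.
\end{proof}

\subsection{Families and the averaged Lagrangian}

Let $\Omega$ be an open subset of $(\CCC/2\pi\ZZZ)^r$. A \emph{family} on $\Omega$, of width $\s$, is a function
\[
u(\al,\be_0)=\be_0+Dv(\al,\be_0),
\]
where $v$ takes values in $\CCC^r$, is holomorphic for $\max_i|{\rm Im}\,\al_i|<\s$ and $\be_0\in\Omega$, is real for real arguments, and is odd in $\al$. All our families will be small enough for \eqref{eq:comp} to apply. From now on $\del$ means $\del_{\be_0}$, and $1$ also denotes the identity matrix. To a family we attach
\begin{equation}\label{eq:defs}
\begin{aligned}
U&:=\bigl[\tfrac12Du\cdot Du+F(\cdot,u)\bigr]_0,&\La&:=\del^2U,& e&:=E(u)-\del U,\\
Y&:=\del v,& M&:=\del u=1+DY,& R&:=\del e,
\end{aligned}
\end{equation}
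and the operator $L:=-D^2+V$, with $V:=F''(\cdot,u)$. The matrices $\La$ and $V$ are symmetric. As functions of $\al$, the matrices $Y$ and $M$ are odd and even respectively, and the \emph{error} $e$ is even by Hypothesis \ref{hyp:2}.

\begin{lemma}\label{lem:fam}
For any family one has $LM=\La+R$ and $[M^\top e]_0=0$. Moreover, for any vector $c$ independent of $\al$,
\begin{equation}\label{eq:err}
e=(E(u)-c)-\bigl[M^\top(E(u)-c)\bigr]_0 .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the derivative of $E(u)=\del U+e$ with respect to $\be_0$. An integration by parts gives $\del U=[M^\top E(u)]_0$. Together with $[M]_0=1$, this yields the other two.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the Newton scheme}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first solve the linearised equation, assuming a bound on $(x^2+\La)^{-1}$. We then show that the phases can be restricted in such a way that this bound holds at every step. When a step $n$ is fixed, we abbreviate
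\[
\ga=\ga_n,\qquad S=S_n,\qquad\|\cdot\|=\|\cdot\|_{\s_n},\qquad\|\cdot\|_+=\|\cdot\|_{\s_{n+1}} .
\]

\subsection{The linearised equation}

Given a family and a $\CCC^r$-valued function $w(\al)$, define
\begin{gather*}
J:=M^\top DM-(DM)^\top M-\La Y+Y^\top\La,\\
\phi(w):=(M^\top M-1)Dw-Y^\top\La w,\qquad\psi(w):=YDw .
\end{gather*}

\begin{lemma}\label{lem:id}
One has $[J]_0=0$, $DJ=R^\top M-M^\top R$, and
\begin{equation}\label{eq:id}
M^\top L(Mw)=(-D^2+\La)w-D\phi(w)-\La\psi(w)+M^\top Rw-JDw .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $J$ is odd in $\al$, so its average vanishes. By Lemma \ref{lem:fam}, $D^2M=VM-\La-R$. Since $V$ and $\La$ are symmetric and $DY=M-1$, we get
\[
DJ=M^\top D^2M-(D^2M)^\top M-\La M+M^\top\La=R^\top M-M^\top R .
\]
Next, $L(Mw)=(\La+R)w-2(DM)Dw-MD^2w$, so that
\[
M^\top L(Mw)=-D(M^\top MDw)-(J+\La Y-Y^\top\La)Dw+M^\top\La w+M^\top Rw .
\]
This is \eqref{eq:id}, because $Y^\top\La Dw+M^\top\La w=D(Y^\top\La w)+\La w$.
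\end{proof}

\begin{lemma}\label{lem:lin}
Let $u$ be a family of width $\s_n$. Suppose that, for all $\be_0$ in an open set,
\begin{equation}\label{eq:small}
\|Y\|_{\s_n,2}\le\tfrac1{64},\qquad\|V\|\le1,\qquad|\La|\le1,\qquad\|e\|\le\ga^{14},\qquad\|R\|\le\ga^{10},
\end{equation}
and
\begin{equation}\label{eq:res}
|(x^2+\La)^{-1}|\le2x^{-2}\qquad\text{for all real $x$ with }|x|\ge\ga .
\end{equation}
Then on that set there is a holomorphic function $z(\al,\be_0)$, odd in $\al$ and real for real arguments, such that
\[
\|z\|_{\s_n,2}\le C\ga^{11},\qquad\|LDz+e\|_+\le C\ga^{22}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a contraction.} Let $P$ be the operator that multiplies the mode $\nu$ by the matrix $p:=(x^2+\La)^{-1}$ if $x:=\om\cdot\nu$ satisfies $|x|\ge\ga$, and by zero otherwise. We solve
\begin{equation}\label{eq:fix}
w=P\Phi(w)+[\psi(w)]_0,\qquad\Phi(w):=D\phi(w)+\La\psi(w)-M^\top e,
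\end{equation}
in the Banach space of the even functions $w$ for which the norm
\[
\tnorm{w}:=\ga\|w\|+\|Dw\|+\|\La w\|
\]
is finite. The right-hand side of \eqref{eq:fix} is even when $w$ is. By \eqref{eq:res} and $|\La|\le1$,
\[
|p|\le2x^{-2},\qquad|\La p|=|p\La|=|1-x^2p|\le3,\qquad|x\La p|\le\min\{3|x|,2/|x|\}\le3 .
\]
Hence, for any function $g$,
\[
\tnorm{Pg}\le7\ga^{-1}\|g\|,\qquad\tnorm{PDg}\le7\|g\|,\qquad\tnorm{P\La g+[g]_0}\le11\|g\| .
\]
On the other hand, \eqref{eq:small} gives $\|\phi(w)\|\le\frac3{64}\tnorm{w}$ and $\|\psi(w)\|\le\frac1{64}\tnorm{w}$. The right-hand side of \eqref{eq:fix} is therefore an affine map of $w$ with Lipschitz constant at most $(21+11)/64=1/2$. Its fixed point satisfies $\tnorm{w}\le14\ga^{-1}\|M^\top e\|$, so
\begin{equation}\label{eq:w}
\|w\|\le C\ga^{12},\qquad\|Dw\|+\|\phi(w)\|+\|\psi(w)\|\le C\ga^{13}.
\end{equation}
The iterates of the map, started at $0$, are holomorphic and real for real arguments. They converge in $\|\cdot\|$ uniformly in $\be_0$, so $w$ has the same properties.

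\smallskip
\emph{Step 2: the function $Mw$ is an approximate solution.} Write $\Phi=\Phi(w)$. Since $[M^\top e]_0=0$, we have $[\Phi]_0=\La[\psi(w)]_0$. Thus \eqref{eq:fix} gives $(-D^2+\La)w=(1-S)\Phi+[\Phi]_0$, and \eqref{eq:id} becomes
\begin{equation}\label{eq:resid}
M^\top\bigl(L(Mw)+e\bigr)=-S(\Phi-[\Phi]_0)+M^\top Rw-JDw .
\end{equation}
By \eqref{eq:S} and \eqref{eq:w}, $\|S\Phi\|\le C\ga^{13}$. Lemma \ref{lem:bryuno}, applied to $S(\Phi-[\Phi]_0)$, bounds the first term on the right by $C\ga^{23}$ in the norm $\|\cdot\|_+$. The second term is at most $C\ga^{22}$. For the third, \eqref{eq:small} and Lemma \ref{lem:id} give $\|J\|\le C$, $\|DJ\|\le C\ga^{10}$ and $[J]_0=0$. Therefore
\[
\|J\|_+\le\|(1-S)J\|+\|SJ\|_+\le\ga^{-1}\|DJ\|+\ga^{10}\|J\|\le C\ga^9,
\]
and $\|JDw\|_+\le C\ga^{22}$. As $\|M^{-1}\|\le2$, we conclude that $\|L(Mw)+e\|_+\le C\ga^{22}$.

\smallskip
\emph{Step 3: truncation.} Put $z:=D^{-1}(1-S)(Mw)$, which is odd. We have $\|Mw\|+\|D(Mw)\|\le C\ga^{12}$, so \eqref{eq:S} gives $\|z\|_{\s_n,2}\le C\ga^{11}$. By \eqref{eq:fix} and an integration by parts,
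\[
[Mw]_0=[w]_0+[(DY)w]_0=[\psi(w)]_0-[YDw]_0=0 .
\]
So \eqref{eq:S} and Lemma \ref{lem:bryuno} yield
\[
\|LDz-L(Mw)\|_+=\|LS(Mw)\|_+\le2\|S(Mw)\|_+\le C\ga^{22}.
\]
Together with Step 2, this proves the lemma.
\end{proof}

\subsection{Selection of the phase}

For $K\subset\TTT^r$, let $\NN(K,\rho)$ be the set of points of $(\CCC/2\pi\ZZZ)^r$ at distance less than $\rho$ from $K$. Consider a family $u_n=\be_0+Dv_n$ of width $\s_n$, on an open set $\Omega_n\subset\NN(\TTT^r,\ga_0^3)$ that meets $\TTT^r$. We add the index $n$ to the objects \eqref{eq:defs}, and we set
\[
\mu_n:=\inf_{\Omega_n\cap\TTT^r}U_n,\qquad K_n:=\{\be_0\in\Omega_n\cap\TTT^r:\ U_n(\be_0)\le\mu_n+\ga_n^9\}.
\]

\begin{defi}\label{def:adm}
Such a family is \emph{$n$-admissible} if
\begin{enumerate}
\item[\rm(a)] $\|\del^jv_n\|_{\s_n,2}\le\sum_{i<n}\ga_i$ on $\Omega_n$, for $0\le j\le3$;
\item[\rm(b)] $\|e_n\|_{\s_n}\le\ga_n^{14}$ on $\Omega_n$;
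\item[\rm(c)] $\NN(K_n,\ga_n^3)\subset\Omega_n$.
\end{enumerate}
\end{defi}

For $\ga_0$ small, (a) allows us to use \eqref{eq:comp}, and the chain rule then gives
\begin{equation}\label{eq:U}
|\del^jU_n|\le C\ga_0\le1\quad\text{on }\Omega_n,\qquad0\le j\le3 .
\end{equation}
In particular $\mu_n$ is finite and $K_n$ is not empty. In the next two lemmas, how small $\ga_0$ must be does not depend on $n$.

\begin{lemma}\label{lem:pos}
For $\ga_0$ small enough, an $n$-admissible family satisfies \eqref{eq:small} and \eqref{eq:res} on $\NN(K_n,\ga_n^3/2)$.
\end{lemma}

\begin{proof}
The first four bounds in \eqref{eq:small} follow from (a), \eqref{eq:comp}, \eqref{eq:U} and (b), respectively. By (b), (c) and Cauchy's estimate, $\|R_n\|\le C\ga^{11}\le\ga^{10}$.

Let $\be_*\in K_n$, let $a\in\RRR^r$ be a unit vector, and let $0<s<\ga^3$. By (c), the points $\be_*\pm sa$ lie in $\Omega_n\cap\TTT^r$, where $U_n\ge\mu_n$. Taylor's formula and \eqref{eq:U} give
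\[
-2\ga^9\le U_n(\be_*+sa)+U_n(\be_*-sa)-2U_n(\be_*)\le s^2\,a\cdot\La_n(\be_*)a+s^3/3 .
\]
Letting $s\to\ga^3$, we see that the eigenvalues of the real symmetric matrix $\La_n(\be_*)$ are at least $-3\ga^3$. If $\be_0$ is a complex point with $|\be_0-\be_*|<\ga^3$, then $|\La_n(\be_0)-\La_n(\be_*)|\le\ga^3$ by \eqref{eq:U}. So, for $y\in\CCC^r$ and $|x|\ge\ga$,
\[
|(x^2+\La_n(\be_0))y|\ge(x^2-4\ga^3)|y|\ge\tfrac12x^2|y| ,
\]
which is \eqref{eq:res}.
\end{proof}

\begin{lemma}\label{lem:step}
For $\ga_0$ small enough, an $n$-admissible family exists for every $n\ge0$.
\end{lemma}

\begin{proof}
For $n=0$ take $v_0=0$ and $\Omega_0=\NN(\TTT^r,\ga_0^3)$. Conditions (a) and (c) are clear, and \eqref{eq:comp} gives $\|e_0\|_{\s_0}\le C|\e|=C\ga_0^{15}\le\ga_0^{14}$.

Let $u_n$ be $n$-admissible. Lemmas \ref{lem:pos} and \ref{lem:lin} provide a function $z$ on $\NN(K_n,\ga^3/2)$. Define
\[
v_{n+1}:=v_n+z\qquad\text{on}\qquad\Omega_{n+1}:=\NN(K_n,\ga_{n+1}^3)\subset\NN(K_n,\ga^3/4)\subset\Omega_n .
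\]
We check the three conditions.

(a) By Cauchy's estimates, $\|\del^jz\|_{\s_n,2}\le C\ga^{11-3j}\le\ga$ on $\Omega_{n+1}$, for $0\le j\le3$.

(b) With $L$ the operator of the family $u_n$, we have
\[
E(u_{n+1})-\del U_n=(e_n+LDz)+\bigl(F'(\cdot,u_n+Dz)-F'(\cdot,u_n)-F''(\cdot,u_n)Dz\bigr).
\]
In the norm $\|\cdot\|_+$ both brackets are at most $C\ga^{22}$: the first by Lemma \ref{lem:lin}, the second by Taylor's formula and \eqref{eq:comp}. Now apply \eqref{eq:err} to $u_{n+1}$, with $c=\del U_n$. This gives $\|e_{n+1}\|_+\le C\ga^{22}\le\ga^{21}=\ga_{n+1}^{14}$.

(c) Since $\|z\|_{\s_n,2}\le C\ga^{11}$, we have $|U_{n+1}-U_n|\le C\ga^{11}$ on $\Omega_{n+1}$. The set $\Omega_{n+1}$ contains $K_n$, on which the infimum of $U_n$ is $\mu_n$. Hence $\mu_{n+1}\le\mu_n+C\ga^{11}$. For $\be_0\in K_{n+1}$ it follows that
\[
U_n(\be_0)\le\mu_{n+1}+\ga_{n+1}^9+C\ga^{11}\le\mu_n+\ga^{27/2}+2C\ga^{11}\le\mu_n+\ga^9 .
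\]
Thus $K_{n+1}\subset K_n$, and so $\NN(K_{n+1},\ga_{n+1}^3)\subset\Omega_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take the families of Lemma \ref{lem:step}. The set $K_n$ is closed in $\Omega_n\cap\TTT^r$ and, by (c), its closure lies in $\Omega_n$. So it is compact, and $U_n$ takes the value $\mu_n$ at some point $\be_0^{(n)}\in K_n$. This is a minimum point of $U_n$ on an open subset of $\TTT^r$, whence $\del U_n(\be_0^{(n)})=0$. By (a) and (b), the real functions $b_n:=Dv_n(\cdot,\be_0^{(n)})$ satisfy
\[
\|b_n\|_{\xi/2}\le2\ga_0,\qquad\bigl\|E(\be_0^{(n)}+b_n)\bigr\|_{\xi/2}\le\ga_n^{14}.
\]
By the compactness of $\TTT^r$ and Montel's theorem, along a subsequence $\be_0^{(n)}$ converges to some $\be_0\in\TTT^r$, and $b_n$ converges on $\TTT^d$, with all its derivatives, to a real analytic function $b$. In the limit $E(\be_0+b)=0$. This means that $\be(t)=\be_0+b(\om t)$ solves \eqref{eq:main}.
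\end{proof}

\begin{rmk}\label{rmk:rev}
Parity serves only to obtain $[J]_0=0$ in Lemma \ref{lem:id}. For $r=1$ the matrix $J$ vanishes identically. In that case one may drop Hypothesis \ref{hyp:2} and all the parity requirements, and the proof is otherwise unchanged. For $r>1$ without reversibility, $[J]_0$ is an antisymmetric matrix that adds a gyroscopic term $-[J]_0Dw$ to \eqref{eq:id}. Our argument does not control this term, and we make no claim in that case.
\end{rmk}

\end{document}
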